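\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\aaa}{\mathtt{a}}
\newcommand{\len}{\mathtt{l}}
\newcommand{\cc}{\mathtt{c}}
\newcommand{\mm}{\mathtt{m}}
\newcommand{\sss}{\mathtt{s}}
\newcommand{\ddd}{\mathtt{d}}
\newcommand{\hl}{\widehat{\lambda}}
\newcommand{\intdom}{\Lambda^+_{\mathrm{int}}}
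\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gl}{gl}
\DeclareMathOperator{\GK}{GKdim}

\begin{document}

\title[Projective dimensions in $\cO$ via homological duality]
{Projective dimensions in category $\cO$\\ via duality over the enveloping algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulas of Coulembier and Mazorchuk for the projective
dimensions and graded lengths of structural modules in all integral blocks of parabolic
category $\cO$. The main tool is the functor $\Ext_{U(\fg)}(-,U(\fg))$. It shows, in all
blocks at once, that the projective dimensions of indecomposable tilting and injective
modules are once and twice the Gelfand--Kirillov codimension of a simple module.
The formulas for the principal block are obtained as a special case.
\end{abstract}

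\maketitle

\section{Introduction}\label{sec1}

Let $\fg$ be a complex semisimple Lie algebra with Borel subalgebra $\fb$, Cartan subalgebra
$\fh\subset\fb$ and Weyl group $W$. Two integral dominant weights $\lambda,\mu$ determine a
block $\cO^\mu_\lambda$ of the parabolic BGG category $\cO$, with central character given by
$\lambda$ and parabolic subalgebra given by $\mu$. This is a highest weight category with a
Koszul grading. Each of its \emph{structural} modules (simple, standard, costandard,
projective, injective or tilting) thus has a projective dimension $\pd$ and a graded
length $\gl$.

For the principal block $\cO_0$, the projective dimensions were found by Mazorchuk in
\cite{Ma1,Ma2}. Tilting and injective modules are the hard cases, and there the answer involves
Lusztig's $\aaa$-function. The global dimension of singular blocks was computed in \cite{CM3}.
Coulembier and Mazorchuk \cite{CM} then treated arbitrary blocks.

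To state their result, let $\len$ be the length function on $W$, let $W_\lambda$ be the
stabiliser of $\lambda$ for the dot action, and let $w_0$ and $w_0^\lambda$ be the longest
elements of $W$ and $W_\lambda$. Write $X_\lambda$ for the set of $x\in W$ which are longest in
$xW_\lambda$, write $X^\mu$ for the set of $x$ which are shortest in $W_\mu x$, and put
$X^\mu_\lambda=X^\mu\cap X_\lambda$. The simple objects of $\cO^\mu_\lambda$ are the
$L(x\cdot\lambda)$ with $x\in X^\mu_\lambda$. For $x\in X_\lambda$, set
\[
\sss_\lambda(x)=\pd_{\cO}L(x\cdot\lambda),\qquad
\ddd_\lambda(x)=\pd_{\cO}\Delta(x\cdot\lambda).
\]

\begin{theorem}[{\cite[Sections 5.2 and 7.1]{CM}}]\label{main}
Every non-zero block $\cO^\mu_\lambda$ has global dimension
$2\aaa(w_0w_0^\lambda)-2\aaa(w_0^\mu)$. For $x\in X^\mu_\lambda$, the structural modules with
label $x\cdot\lambda$ have the following invariants.
\begin{center}
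\renewcommand{\arraystretch}{1.3}\small
\begin{tabular}{|c|l|l|}
\hline
 & projective dimension in $\cO^\mu_\lambda$ & graded length\\ \hline
$L$ & $\sss_\lambda(x)-2\len(w_0^\mu)$ & $0$\\ \hline
$\Delta^\mu$ & $\ddd_\lambda(w_0^\mu x)-\len(w_0^\mu)$
 & $\ddd_\mu(w_0w_0^\lambda x^{-1})-\len(w_0^\lambda)$\\ \hline
$\nabla^\mu$ & $\ddd_\lambda(w_0xw_0^\lambda)+\aaa(w_0w_0^\lambda)-2\aaa(w_0^\mu)$
 & $\ddd_\mu(w_0w_0^\lambda x^{-1})-\len(w_0^\lambda)$\\ \hline
$P^\mu$ & $0$ & $\sss_\mu(w_0x^{-1})-2\len(w_0^\lambda)$\\ \hline
$I^\mu$ & $2\aaa(w_0x)-2\aaa(w_0^\mu)$ & $\sss_\mu(w_0x^{-1})-2\len(w_0^\lambda)$\\ \hline
$T^\mu$ & $\aaa(w_0^\mu xw_0^\lambda)-\aaa(w_0^\mu)$
 & $2\bigl(\sss_\mu(w_0^\lambda x^{-1}w_0^\mu)-\aaa(w_0^\lambda)-\aaa(w_0w_0^\mu)\bigr)$\\ \hline
\end{tabular}
\end{center}
\end{theorem}

The theorems in \cite{CM} also record the following special cases.

\begin{corollary}\label{regular}
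For $x\in X^\mu$, we have in $\cO^\mu_0$
\[
\pd\Delta^\mu(x\cdot 0)=\len(x),\qquad
\pd L(x\cdot 0)=\pd\nabla^\mu(x\cdot 0)=2\len(w_0w_0^\mu)-\len(x).
\]
For $x\in X_\lambda$, we have in $\cO_\lambda$
\begin{gather*}
\gl\Delta(x\cdot\lambda)=\gl\nabla(x\cdot\lambda)=\tfrac12\gl T(x\cdot\lambda)=\len(w_0)-\len(x),\\
\gl P(x\cdot\lambda)=\gl I(x\cdot\lambda)=\len(w_0)+\len(x)-2\len(w_0^\lambda).
\end{gather*}
\end{corollary}

The proof in \cite{CM} starts from the results of \cite{Ma1,Ma2,CM3}. Those of \cite{Ma2} rest
on a Koszul self-duality for the family of translated simple modules. The results are carried
over to other blocks by graded translation, derived Zuckerman and twisting functors, together
with Irving's theorems on self-dual projective modules and their Loewy lengths \cite{Ir}.
The later papers \cite{KMM5,KMM6,Ma7} build on the same foundations, and we know of no other
proof of Theorem~\ref{main}.

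The proof given here needs none of these ingredients. Put $U=U(\fg)$. Up to a shift and the
simple preserving duality, $\mathrm{RHom}_U(-,U)$ induces a derived auto-equivalence $\cR$ of
parabolic category $\cO$ which acts as
\[
\text{projective}\ \longmapsto\ \text{tilting}\ \longmapsto\ \text{injective}.
\]
Since $U$ is a filtered deformation of a polynomial ring, the cohomological degrees of $\cR$ are
controlled by Gelfand--Kirillov dimension. This gives the projective dimensions of tilting and
injective modules in a few lines, with no gradings and no Kazhdan--Lusztig theory. The functor
depends on the parabolic subalgebra only through the shift, and this gives the formula for simple
modules. The $\aaa$-function enters through the classical formula for the Gelfand--Kirillov
dimension of a simple module, of which we include a short proof. The remaining entries follow from
the BGG resolution, parity vanishing, and three numerical identities which express Koszul and
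Koszul--Ringel duality.

The functor itself is well known. It was computed on (generalised) Verma modules in
\cite{Ke,CS}, and is studied on thick category $\cO$ in \cite{Ku}. Ginzburg, Guay, Opdam and
Rouquier \cite[Section~4]{GGOR} observed that duality over the ambient algebra is a Ringel duality,
and Proposition~\ref{duality} below follows their argument. The idea of comparing its cohomological
degrees with dimensions of supports is due to Bezrukavnikov and Losev \cite[Section~4]{BL}, see also
\cite{Lo1,Lo2}. These are the works closest in method to ours. That the square of Ringel duality is
the Serre functor of a regular block is shown in \cite{MS}. Our contribution is to derive
Theorem~\ref{main} from this circle of ideas. The steps adapted from \cite{CM} or \cite{KMM5} are
pointed out where they occur.

Section~\ref{sec2} lists the results that we quote. Section~\ref{sec3} introduces the duality and
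applies it to tilting, injective and simple modules. Section~\ref{sec4} deals with
Gelfand--Kirillov dimension and global dimension. Section~\ref{sec5} completes the proofs of
Theorem~\ref{main} and Corollary~\ref{regular}, and Section~\ref{sec6} contains two questions.

\section{Preliminaries}\label{sec2}

\subsection{Blocks of parabolic category $\cO$}\label{sec2.1}

Our general reference is \cite{Hu}. All weights are integral, and $\cO$ stands for the integral
part of category $\cO$. Let $\intdom$ be the set of $\lambda$ for which $\lambda+\rho$ is dominant,
and put $\hl=-w_0\lambda$. For $\mu\in\intdom$, let $\fq_\mu\supset\fb$ be the parabolic subalgebra
whose Levi factor has Weyl group $W_\mu$. Thus $\dim\fq_\mu=\dim\fb+\len(w_0^\mu)$. The locally
$\fq_\mu$-finite modules in $\cO$ form a Serre subcategory
$\cO^\mu=\bigoplus_{\lambda\in\intdom}\cO^\mu_\lambda$. We have $\cO^0=\cO$, and we usually omit the
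superscript $0$. We call $\cO^\mu_\lambda$ a block even when it is decomposable.

Each block is the module category of a finite dimensional quasi-hereditary algebra, so it has finite
global dimension. The simple preserving duality $\dd$ fixes $T^\mu(\nu)$, exchanges $P^\mu(\nu)$ with
$I^\mu(\nu)$, and exchanges $\Delta^\mu(\nu)$ with $\nabla^\mu(\nu)$. The space
$\Ext^k_{\cO^\mu}(\Delta^\mu(\nu),\nabla^\mu(\eta))$ has dimension $\delta_{k,0}\delta_{\nu,\eta}$.
A module $M$ has a standard flag if and only if $\Ext^1_{\cO^\mu}(M,-)$ vanishes on costandard
modules, and dually.

If $x\in X^\mu_\lambda$, then $x$ sends no root of $W_\lambda$ to a root of $W_\mu$. Hence
\begin{equation}\label{cosets}
ux\in X_\lambda\quad\text{and}\quad\len(uxv)=\len(u)+\len(x)-\len(v),
\qquad\text{for }u\in W_\mu,\ v\in W_\lambda.
\end{equation}
This yields three bijections from $X^\mu_\lambda$, namely
\[
x':=w_0^\mu xw_0^\lambda w_0\in X^\mu_{\hl},\qquad
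x^\dagger:=w_0x^{-1}\in X^{\hl}_\mu,\qquad
x^\ast:=w_0^\lambda x^{-1}w_0^\mu\in X^\lambda_\mu .
\]
Twisting by an automorphism of $\fg$ which induces $-w_0$ on $\fh^\ast$ shows that
\begin{equation}\label{twist}
\ddd_{\hl}(x)=\ddd_\lambda(w_0xw_0),\qquad\text{for }x\in X_{\hl}.
\end{equation}

\subsection{Kazhdan--Lusztig theory}\label{sec2.2}

We normalise the preorders $\le_L$ and $\le_R$ of \cite{KL} so that $e$ is minimal, and write
$P_{v,w}$ for the Kazhdan--Lusztig polynomials. The following facts are in \cite{KL} and
\cite[Chapters 11 and 13--15]{Lu2}.
\begin{enumerate}[({A}1)]
\item We have $\aaa(w)=\aaa(w^{-1})=\aaa(w_0ww_0)$ and $\aaa(w_0^\lambda)=\len(w_0^\lambda)$.
\item Multiplication by $w_0$, on either side, reverses $\le_L$ and $\le_R$. Every
$x\in X_\lambda$ satisfies $w_0^\lambda\le_Lx$.
\item If $x\le_Ly$, then $\aaa(x)\le\aaa(y)$, with equality only if $x\sim_Ly$. The same holds
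for $\le_R$.
\item We have $\aaa(w)\le\delta(w):=\len(w)-2\deg P_{e,w}$. Every right cell contains an element for
which equality holds.
\end{enumerate}
We use the Kazhdan--Lusztig theorem in the form \cite[Section~8.11]{Hu}
\begin{equation}\label{KL}
P_{xw_0,yw_0}(q)=\sum_{k\ge0}q^k\dim
\Ext_{\cO}^{\len(x)-\len(y)-2k}(\Delta(x\cdot0),L(y\cdot0)),
\end{equation}
along with parity vanishing, which also holds in singular blocks \cite{So},
\cite[Section~3.11]{BGS}: for $x,y\in X_\lambda$,
\begin{equation}\label{parity}
\Ext^k_{\cO}(\Delta(x\cdot\lambda),L(y\cdot\lambda))\ne0
\quad\Rightarrow\quad k\equiv\len(x)-\len(y)\pmod 2.
\end{equation}

\subsection{Koszul and Koszul--Ringel duality}\label{sec2.3}

Each block has a Koszul grading \cite{BGS,Ba}, and its structural modules have graded lifts which
are unique up to shift. The shift $\langle j\rangle$ raises degrees by $j$, and $\dd$ reverses
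degrees. We put $L$ and the tops of $P^\mu$ and $\Delta^\mu$ in degree $0$, and we take $T^\mu$ to be
graded self-dual. The \emph{graded length} of a module is its highest degree minus its lowest degree.
We write $\hom$ for homomorphisms of degree $0$.

For $x,y\in X^\mu_\lambda$ and $j\in\mathbb{Z}$, we have
\begin{align}
[P^\mu(x\cdot\lambda):L(y\cdot\lambda)\langle j\rangle]
&=\dim\Ext^j_{\cO^{\hl}}\bigl(L(x^\dagger\cdot\mu),L(y^\dagger\cdot\mu)\bigr),\label{K1}\\
[\Delta^\mu(x\cdot\lambda):L(y\cdot\lambda)\langle j\rangle]
&=\dim\Ext^j_{\cO^{\hl}}\bigl(\Delta^{\hl}(x^\dagger\cdot\mu),L(y^\dagger\cdot\mu)\bigr),\label{K2}\\
\dim\hom\bigl(T^\mu(y\cdot\lambda)\langle j\rangle,T^\mu(x\cdot\lambda)\bigr)
&=\dim\Ext^j_{\cO^{\lambda}}\bigl(L(x^\ast\cdot\mu),L(y^\ast\cdot\mu)\bigr).\label{K3}
\end{align}
The first two identities say that Koszul duality between $\cO^{\hl}_\mu$ and $\cO^\mu_\lambda$ takes
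simple modules to projective modules and standard modules to standard modules, see
\cite[Section~3.11]{BGS} and \cite{Ba,Ma3}. The third says that Koszul--Ringel duality between
$\cO^\lambda_\mu$ and $\cO^\mu_\lambda$ takes simple modules to tilting modules, see
\cite[Section~8]{CMd} and \cite{Ma3}. All three also belong to the background of \cite{CM}, and they
are all that we use about these dualities.

\subsection{Extensions over the enveloping algebra}\label{sec2.4}

For a finitely generated $U$-module $M$, we regard $\Ext^i_U(M,U)$ as a left module via the antipode.
As $U$ is noetherian of finite global dimension, the square of $\mathrm{RHom}_U(-,U)$ is isomorphic
to the identity on such modules. We need two further classical facts.
\begin{enumerate}[({U}1)]
\item Let $\fq\subset\fg$ be a subalgebra and $F$ a finite dimensional $\fq$-module. Then
$\Ext^i_U(U\otimes_{U(\fq)}F,U)$ is zero for $i\ne\dim\fq$, and for $i=\dim\fq$ it is isomorphic to
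$U\otimes_{U(\fq)}(F^\ast\otimes\Lambda^{\dim\fq}\fq^\ast)$.
\item For $M\ne0$, the least $i$ with $\Ext^i_U(M,U)\ne0$ is $\dim\fg-\GK M$. For every $i$, we have
$\GK\Ext^i_U(M,U)\le\dim\fg-i$.
\end{enumerate}
Fact (U1) is Poincar\'e duality for $\fq$, see for instance \cite[Section~3.1]{Ku}. Fact (U2) holds
for any positively filtered algebra whose associated graded algebra is a polynomial ring, see
\cite[Chapter~2]{Bj} or \cite[Section~D.4]{HTT}.

\section{Homological duality}\label{sec3}

\subsection{Projective dimension and codimension}\label{sec3.1}

Fix $\mu\in\intdom$. The \emph{codimension} of a non-zero module $M\in\cO^\mu$ is
\[
\cc^\mu(M)=\dim(\fg/\fq_\mu)-\GK M.
\]
It is the minimum of the codimensions of the simple subquotients of $M$, so
$\cc^\mu(\dd M)=\cc^\mu(M)$. For a weight $\nu$, put $\nu'=-w_0^\mu(\nu+\rho)-\rho$. Then $\nu''=\nu$
and $(x\cdot\lambda)'=x'\cdot\hl$. This section is devoted to the following two results.

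\begin{theorem}\label{tiltinj}
For every simple module $L(\nu)$ in $\cO^\mu$, we have
\[
\pd_{\cO^\mu}T^\mu(\nu')=\cc^\mu(L(\nu))\qquad\text{and}\qquad
\pd_{\cO^\mu}I^\mu(\nu)=2\,\cc^\mu(L(\nu)).
\]
\end{theorem}

\begin{theorem}\label{shift}
Every non-zero $M\in\cO^\mu$ satisfies $\pd_{\cO}M=\pd_{\cO^\mu}M+2\len(w_0^\mu)$.
\end{theorem}

\subsection{The duality functor}\label{sec3.2}

For $M\in\cO^\mu$ and $i\in\mathbb{Z}$, set
\[
D^i_\mu M=\Ext_U^{i+\dim\fq_\mu}(M,U).
\]

\begin{proposition}\label{duality}
The functors $D^i_\mu$ map $\cO^\mu_\lambda$ to $\cO^\mu_{\hl}$. They vanish for $i<0$ and are the
right derived functors of $D^0_\mu$. The total derived functor $\DD_\mu$ is a contravariant
auto-equivalence of $\cD^b(\cO^\mu)$ with $\DD_\mu^2\cong\mathrm{Id}$, and
\[
\DD_\mu\Delta^\mu(\nu)\cong\Delta^\mu(\nu'),\qquad \DD_\mu P^\mu(\nu)\cong T^\mu(\nu').
\]
\end{proposition}

\begin{proof}
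Call a module \emph{induced} if it has the form $U\otimes_{U(\fq_\mu)}F$, for a finite dimensional
weight $\fq_\mu$-module $F$. Such modules lie in $\cO^\mu$, and every $M\in\cO^\mu$ is a quotient of
one. So $M$ has a resolution $N_\bullet$ by induced modules. By (U1), the modules $D^0_\mu N_j$ are
induced and $D^i_\mu N_j=0$ for $i\ne0$. Thus $D^i_\mu M\cong H^i(D^0_\mu N_\bullet)$, which lies in
$\cO^\mu$ and vanishes for $i<0$.

The module $\Delta^\mu(\nu)$ is induced from the simple module $F$ of highest weight $\nu$. Here
$F^\ast$ has highest weight $-w_0^\mu\nu$, and the top exterior power of $\fq_\mu^\ast$ has weight
$-\rho-w_0^\mu\rho$. Hence (U1) gives $D^0_\mu\Delta^\mu(\nu)\cong\Delta^\mu(\nu')$.

Let $\cF\subset\cO^\mu$ be the category of modules with a standard flag. By the above, $D^i_\mu$
vanishes on $\cF$ for $i\ne0$, and $D^0_\mu$ is an exact functor from $\cF$ to itself. By biduality
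over $U$, its square is isomorphic to the identity of $\cF$. Since $\cF$ contains the projective
modules, the $D^i_\mu$ are the derived functors of $D^0_\mu$ and map $\cO^\mu_\lambda$ to
$\cO^\mu_{\hl}$. Moreover, $\DD_\mu$ is computed termwise on bounded complexes in $\cF$, so
$\DD_\mu^2\cong\mathrm{Id}$.

Finally, $T=D^0_\mu P^\mu(\nu)$ is an indecomposable object of $\cF$, and
\[
\Ext^1_{\cO^\mu}(\Delta^\mu(\eta),T)\cong\Ext^1_{\cO^\mu}(P^\mu(\nu),\Delta^\mu(\eta'))=0
\]
for all $\eta$. So $T$ is tilting. The surjection $P^\mu(\nu)\to\Delta^\mu(\nu)$ has its kernel in
$\cF$, so it gives an injection $\Delta^\mu(\nu')\to T$ with cokernel in $\cF$. Hence
$T\cong T^\mu(\nu')$.
\end{proof}

Consider the covariant auto-equivalence $\cR=\cR_\mu:=\dd\,\DD_\mu$ of $\cD^b(\cO^\mu)$. Its inverse
is $\cR^{-1}=\DD_\mu\dd$, and $\cR^r\cong\dd\,\cR^{-r}\dd$. By Proposition~\ref{duality},
\begin{equation}\label{Robjects}
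\cR P^\mu(\nu)\cong T^\mu(\nu'),\qquad \cR^2P^\mu(\nu)\cong I^\mu(\nu),\qquad
\cR\Delta^\mu(\nu')\cong\nabla^\mu(\nu).
\end{equation}
As $P^\mu(\nu)$ is projective, every $X\in\cD^b(\cO^\mu)$ satisfies
\begin{equation}\label{key}
\dim\Hom_{\cD^b(\cO^\mu)}(\cR^rP^\mu(\nu),X[k])=[H^k(\cR^{-r}X):L(\nu)].
\end{equation}
The following estimate is the basis of everything else.

\begin{lemma}\label{estimate}
Let $r\in\{1,2\}$ and $0\ne M\in\cO^\mu$. If $L$ is a simple subquotient of $H^k(\cR^{-r}M)$, then
\[
r\,\cc^\mu(M)\ \le\ k\ \le\ r\,\cc^\mu(L).
\]
\end{lemma}

\begin{proof}
For $r=1$, we have $H^k(\cR^{-1}M)=D^k_\mu\dd M$, and the claim is (U2). For $r=2$, the module $L$ is
a subquotient of $H^i(\cR^{-1}N)$, where $N=H^j(\cR^{-1}M)$, for some $i,j$ with $i+j=k$. Using the
case $r=1$ twice, we get
\[
\cc^\mu(M)\le j\le\cc^\mu(N)\le i\le\cc^\mu(L).\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems \ref{tiltinj} and \ref{shift}}\label{sec3.3}

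\begin{proof}[Proof of Theorem~\ref{tiltinj}]
Put $c=\cc^\mu(L(\nu))$, take $r\in\{1,2\}$ and let $Q$ be the module $\cR^rP^\mu(\nu)$. By
\eqref{Robjects}, we must show that $\pd_{\cO^\mu}Q=rc$.

If $\Ext^k_{\cO^\mu}(Q,M)\ne0$, then $L(\nu)$ occurs in $H^k(\cR^{-r}M)$ by \eqref{key}. So $k\le rc$
by Lemma~\ref{estimate}.

Conversely, let $X=\cR^rL(\nu)\cong\dd\,\cR^{-r}L(\nu)$. Then
$\Hom(Q,X)\cong\Hom(P^\mu(\nu),L(\nu))\ne0$, so $\Ext^k_{\cO^\mu}(Q,H^{-k}X)\ne0$ for some $k$. By
Lemma~\ref{estimate}, $H^{-k}X\neq0$ forces $k\ge rc$.
\end{proof}

Let $0\ne M\in\cO^\mu$. Since $M$ has finite projective dimension, this dimension is the largest $k$
for which some $\Ext^k_{\cO^\mu}(M,P^\mu(\nu))\cong\Ext^k_{\cO^\mu}(I^\mu(\nu),\dd M)$ is non-zero. So
\eqref{key} gives
\begin{equation}\label{pdformula}
\pd_{\cO^\mu}M=\max\{k\mid H^k(\cR_\mu^{-2}\dd M)\ne0\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{shift}]
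Put $l=\len(w_0^\mu)$. Let $X$ be a bounded complex of projective objects of $\cO^\mu$. Take a
Cartan--Eilenberg resolution of $X$ by projective objects of $\cO$ and apply $D^0_0$. The total
complex is $\DD_0X$. The column over $X^j$ has $i$-th cohomology $D^i_0X^j=D^{i-l}_\mu X^j$, which is
zero unless $i=l$. Truncating all columns in degree $l$ therefore gives
$\DD_0X\cong(\DD_\mu X)[-l]$ in $\cD^b(\cO)$. Consequently,
\[
\cR_0^{-2}\dd M\cong(\cR_\mu^{-2}\dd M)[-2l]\qquad\text{in }\cD^b(\cO).
\]
Now apply \eqref{pdformula} to both $\cO$ and $\cO^\mu$.
\end{proof}

\begin{remark}
The first open question in \cite{CM} asks for a direct reason why Ringel duality doubles the
projective dimension of a tilting module. The proof of Theorem~\ref{tiltinj} provides one, as it
uses nothing from Subsections \ref{sec2.2} and \ref{sec2.3}. Our functor $\cR$ acts on tilting
modules as the one in \cite{CM} does, up to the automorphism of $\fg$ used in \eqref{twist}.
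\end{remark}

\section{Codimensions of simple modules and global dimension}\label{sec4}

\subsection{Codimension and the $\aaa$-function}\label{sec4.1}

The next formula is classical. It comes from the work of Joseph and Lusztig on primitive ideals, see
\cite{Lu1} and \cite{BX}. We include a proof, since \eqref{key} makes it short. The lower bound is
obtained as in the proof of \cite[Theorem~2.2]{KMM5}.

\begin{proposition}\label{GKa}
For $x\in X^\mu_\lambda$, we have $\cc^\mu(L(x\cdot\lambda))=\aaa(w_0x)-\len(w_0^\mu)$.
\end{proposition}

\begin{proof}
Since $\cc^\mu=\cc^0-\len(w_0^\mu)$, we may assume that $\mu=0$. Tensoring with a finite dimensional
module does not increase Gelfand--Kirillov dimension. Translation to the wall sends $L(x\cdot0)$ to
$L(x\cdot\lambda)$. By adjunction, translation out of the wall sends $L(x\cdot\lambda)$ to a module
with quotient $L(x\cdot0)$. So we may also assume that $\lambda=0$, and we write $L(x)=L(x\cdot0)$.

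By (U2) and \eqref{key} with $r=1$, we have
\[
\cc^0(L(x))=\min\{k\mid\Ext^k_{\cO}(T,L(x))\ne0\text{ for some tilting module }T\in\cO_0\}.
\]
We recall two standard facts about the projective endofunctors $\theta$ of $\cO_0$. First,
$\Delta=\Delta(w_0\cdot0)$ is tilting, and each indecomposable tilting module in $\cO_0$ is a summand
of some $\theta\Delta$. Second, $L(y)$ is a subquotient of some $\theta L(x)$ if and only if
$y\le_Rx$. In particular, $\cc^0(L(x))$ depends only on the right cell of $x$. Also, by \eqref{KL},
the least $k$ with $\Ext^k_{\cO}(\Delta,L(y))\ne0$ is $\delta(yw_0)$.

Suppose that $\Ext^k_{\cO}(T,L(x))\ne0$. By adjunction, $\Ext^k_{\cO}(\Delta,L(y))\ne0$ for some
$y\le_Rx$. So $k\ge\delta(yw_0)\ge\aaa(yw_0)\ge\aaa(xw_0)$, by (A2)--(A4). On the other hand,
(A2)--(A4) provide $y\sim_Rx$ with $\delta(yw_0)=\aaa(xw_0)$, and then
$\cc^0(L(x))=\cc^0(L(y))\le\aaa(xw_0)$. Finally, $\aaa(xw_0)=\aaa(w_0x)$ by (A1).
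\end{proof}

\subsection{Simple modules of extremal codimension}\label{sec4.2}

Put
\[
\mm^\mu_\lambda=\aaa(w_0w_0^\lambda)-\len(w_0^\mu).
\]
By (A1), this number does not change if $\lambda$ or $\mu$ is replaced by its image under $-w_0$.
Claim (ii) below contains the easy part of Irving's socle theorem \cite{Ir}. Claim (iii) appears, in
the language of left cells, in \cite[Section~6.2]{CM}.

\begin{lemma}\label{extremal}
Assume that $\cO^\mu_\lambda\ne0$.
\begin{enumerate}[\rm(i)]
\item Every simple module $L$ in $\cO^\mu_\lambda$ satisfies $\cc^\mu(L)\le\mm^\mu_\lambda$.
\item Let $y\in X^\mu_\lambda$. If $L(y\cdot\lambda)$ embeds into a module with a standard flag in
$\cO^\mu_\lambda$, then $\cc^\mu(L(y\cdot\lambda))=0$ and
$\cc^{\hl}(L(y^\dagger\cdot\mu))=\mm^{\hl}_\mu$.
\item Let $\Delta$ be a standard module in $\cO^\mu_\lambda$, with $\pd_{\cO^\mu}\Delta=p$. If $L$ is
simple and $\Ext^p_{\cO^\mu}(\Delta,L)\ne0$, then $\cc^\mu(L)=\mm^\mu_\lambda$.
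\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in X_\lambda$, we have $w_0x\le_Lw_0w_0^\lambda$ by (A2). So (i) follows from (A3) and
Proposition~\ref{GKa}.

In (ii), the module $L(y\cdot\lambda)$ embeds into a standard module. The latter is free of finite
rank over the domain $U(\fu)$, where $\fu$ is the nilradical of the parabolic subalgebra opposite to
$\fq_\mu$. So each of its non-zero submodules has Gelfand--Kirillov dimension
$\dim\fu=\dim(\fg/\fq_\mu)$, and $\cc^\mu(L(y\cdot\lambda))=0$. By Proposition~\ref{GKa} and (A1), this
means that $\aaa(y^\dagger)=\aaa(w_0y)=\aaa(w_0^\mu)$. Since $y^\dagger\in X_\mu$, (A2) and (A3) give
$y^\dagger\sim_Lw_0^\mu$, and so $\aaa(w_0y^\dagger)=\aaa(w_0w_0^\mu)$. Proposition~\ref{GKa} now gives
the second equality in (ii).

Every block has the form $\cO^{\hl}_\mu$, so we may prove (iii) for this block, with
$\Delta=\Delta^{\hl}(x^\dagger\cdot\mu)$ and $L=L(y^\dagger\cdot\mu)$. By \eqref{K2}, the highest
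degree of $\Delta^\mu(x\cdot\lambda)$ is $p$, and $L(y\cdot\lambda)$ occurs in this degree. The
highest degree part is a semisimple submodule, so (ii) applies.
\end{proof}

\begin{corollary}\label{gldim}
A non-zero block $\cO^\mu_\lambda$ has global dimension $2\mm^\mu_\lambda$. Each simple module $L$ in
it with $\cc^\mu(L)=\mm^\mu_\lambda$ satisfies $\pd_{\cO^\mu}L=2\mm^\mu_\lambda$.
\end{corollary}

\begin{proof}
The functor $\cR^{-2}$ preserves $\cD^b(\cO^\mu_\lambda)$. Hence \eqref{pdformula},
Lemma~\ref{estimate} and Lemma~\ref{extremal}(i) give
$2\cc^\mu(M)\le\pd_{\cO^\mu}M\le2\mm^\mu_\lambda$ for every non-zero $M$ in the block. By
Lemma~\ref{extremal}(iii), the block contains a simple module of codimension $\mm^\mu_\lambda$.
\end{proof}

\section{Projective dimensions and graded lengths of structural modules}\label{sec5}

\subsection{Three identities}\label{sec5.1}

What is left of Theorem~\ref{main} is contained in the following proposition.

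\begin{proposition}\label{three}
For $x\in X^\mu_\lambda$, we have
\begin{enumerate}[\rm(i)]
\item $\pd_{\cO^\mu}\Delta^\mu(x\cdot\lambda)=\ddd_\lambda(w_0^\mu x)-\len(w_0^\mu)$;
\item $\pd_{\cO^\mu}\nabla^\mu(x\cdot\lambda)=\pd_{\cO^\mu}\Delta^\mu(x'\cdot\hl)+\mm^\mu_\lambda$;
\item $\pd_{\cO^\lambda}L(x^\ast\cdot\mu)=\frac12\gl T^\mu(x\cdot\lambda)+\mm^\lambda_\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{three}(i)]
Put $l=\len(w_0^\mu)$ and $p=\pd_{\cO^\mu}\Delta^\mu(x\cdot\lambda)$. For $y\in X^\mu_\lambda$,
parabolic induction of the BGG resolution for the Levi factor gives an exact sequence
\begin{equation}\label{BGG}
0\to C_l(y)\to\dots\to C_0(y)\to\Delta^\mu(y\cdot\lambda)\to0,\qquad
C_i(y)=\bigoplus_{u\in W_\mu,\ \len(u)=i}\Delta(uy\cdot\lambda).
\end{equation}
For $z\in X_\lambda$, we get a spectral sequence
\[
E_1^{i,j}=\Ext^j_{\cO}(C_i(x),L(z\cdot\lambda))\ \Rightarrow\
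\Ext^{i+j}_{\cO}(\Delta^\mu(x\cdot\lambda),L(z\cdot\lambda)).
\]
By \eqref{cosets} and \eqref{parity}, all non-zero terms have $i+j\equiv\len(x)-\len(z)\pmod2$, so
all differentials vanish. The column $i=l$ and Theorem~\ref{shift} now give
\[
\ddd_\lambda(w_0^\mu x)+l\ \le\ \pd_{\cO}\Delta^\mu(x\cdot\lambda)\ =\ p+2l.
\]

For the opposite inequality, consider the functors
$G^i=\Ext^{i+l}_{\cO}(\Delta(w_0^\mu x\cdot\lambda),-)$ on $\cO^\mu_\lambda$. The dual of \eqref{BGG}
is a coresolution of $\nabla^\mu(y\cdot\lambda)$ by sums of dual Verma modules. It contains
$\nabla(w_0^\mu x\cdot\lambda)$ only if $y=x$, and then only once, in position $l$. Hence
\begin{equation}\label{G}
\dim G^i\nabla^\mu(y\cdot\lambda)=\delta_{i,0}\delta_{x,y}.
\end{equation}
So $G^i$ vanishes on the injective objects of $\cO^\mu_\lambda$ for $i\ne0$. By dimension shifting,
$G^i=0$ for $i<0$. Thus $G^0$ is left exact, hence represented by some $N\in\cO^\mu_\lambda$, and
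$G^i\cong\Ext^i_{\cO^\mu}(N,-)$. By \eqref{G}, the module $N$ has a standard flag whose only
subquotient is $\Delta^\mu(x\cdot\lambda)$. Therefore $G^p\ne0$, and
$\ddd_\lambda(w_0^\mu x)\ge p+l$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{three}(ii)]
Put $m=\mm^\mu_\lambda=\mm^\mu_{\hl}$, $\Delta=\Delta^\mu(x'\cdot\hl)$ and $p=\pd_{\cO^\mu}\Delta$. By
\eqref{Robjects}, the functor $\cR$ takes a projective resolution of $\Delta$ of length $p$ to a
resolution of $\nabla^\mu(x\cdot\lambda)$ of length $p$ by tilting modules. These have projective
dimension at most $m$, by Theorem~\ref{tiltinj} and Lemma~\ref{extremal}(i). So
$\pd_{\cO^\mu}\nabla^\mu(x\cdot\lambda)\le p+m$.

Choose a simple module $L$ with $\Ext^p_{\cO^\mu}(\Delta,L)\ne0$. Then $\cc^\mu(L)=m$ by
Lemma~\ref{extremal}(iii). By Lemmas \ref{estimate} and \ref{extremal}(i), the cohomology of
$\cR^{-1}L$ is concentrated in degree $m$. Hence $\cR L\cong\dd\,\cR^{-1}L\cong N[m]$ for a module
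$N$, and
\[
\Ext^{p+m}_{\cO^\mu}(\nabla^\mu(x\cdot\lambda),N)\cong
\Hom_{\cD^b(\cO^\mu)}(\cR\Delta,\cR L[p])\cong\Ext^p_{\cO^\mu}(\Delta,L)\ne0.\qedhere
\]
\end{proof}

The last argument is adapted from \cite[Section~6.2]{CM}. Theorem~\ref{tiltinj} and
Corollary~\ref{gldim} take the place of Irving's results on projective-injective modules.

\begin{proof}[Proof of Proposition~\ref{three}(iii)]
Put $n=\mm^\lambda_\mu=\mm^{\hl}_\mu$. For $y\in X^\mu_\lambda$, write $T_y=T^\mu(y\cdot\lambda)$. This
module is self-dual, so its extreme degrees are $\pm t_y$, where $t_y=\frac12\gl T_y$. By \eqref{K3},
the number $p_x:=\pd_{\cO^\lambda}L(x^\ast\cdot\mu)$ is the largest $j$ for which
$\hom(T_y\langle j\rangle,T_x)\ne0$ for some $y$. Comparing degrees, we find
\begin{equation}\label{upper}
p_x\le t_x+\max_yt_y.
\end{equation}

Choose a simple submodule $L(z\cdot\lambda)\langle t_x\rangle\subset T_x$ in the highest degree. By
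Lemma~\ref{extremal}(ii), it has codimension $0$, so $I^\mu(z\cdot\lambda)$ is projective by
Theorem~\ref{tiltinj}. Its dual $P=P^\mu(z\cdot\lambda)$ is then injective, and hence tilting.
Moreover, \eqref{K1}, Lemma~\ref{extremal}(ii) and Corollary~\ref{gldim} give
\[
\gl P=\pd_{\cO^{\hl}}L(z^\dagger\cdot\mu)=2n.
\]
Thus $P\cong T_y\langle n\rangle$ for some $y$, and we obtain a non-zero map
\[
T_y\langle n+t_x\rangle\cong P\langle t_x\rangle\twoheadrightarrow
L(z\cdot\lambda)\langle t_x\rangle\hookrightarrow T_x.
\]
So $t_x+n\le p_x$, while $p_x\le2n$ by Corollary~\ref{gldim}. As $x$ was arbitrary, we have
$t_y\le n$ for all $y$. Now \eqref{upper} gives $p_x=t_x+n$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec5.2}

\begin{proof}[Proof of Theorem~\ref{main}]
Recall that $\aaa(w_0^\mu)=\len(w_0^\mu)$, and likewise for $\lambda$. The global dimension is given
by Corollary~\ref{gldim}, and the two entries equal to $0$ are trivial.

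Consider the projective dimensions. The entry for $L$ is a case of Theorem~\ref{shift}. The entries
for $I^\mu$ and $T^\mu$ follow from Theorem~\ref{tiltinj} and Proposition~\ref{GKa}, because
$\aaa(w_0x')=\aaa(w_0^\mu xw_0^\lambda)$. The entry for $\Delta^\mu$ is Proposition~\ref{three}(i).
Parts (i) and (ii) of that proposition give
\[
\pd_{\cO^\mu}\nabla^\mu(x\cdot\lambda)=\ddd_{\hl}(xw_0^\lambda w_0)-\len(w_0^\mu)+\mm^\mu_\lambda,
\]
which is the entry for $\nabla^\mu$, by \eqref{twist}.

We turn to the graded lengths. From \eqref{K1}, \eqref{K2} and Proposition~\ref{three}(iii), and the
projective dimensions just found, we get
\begin{align*}
\gl P^\mu(x\cdot\lambda)&=\pd_{\cO^{\hl}}L(x^\dagger\cdot\mu)
 =\sss_\mu(w_0x^{-1})-2\len(w_0^\lambda),\\
\gl\Delta^\mu(x\cdot\lambda)&=\pd_{\cO^{\hl}}\Delta^{\hl}(x^\dagger\cdot\mu)
 =\ddd_\mu(w_0w_0^\lambda x^{-1})-\len(w_0^\lambda),\\
\tfrac12\gl T^\mu(x\cdot\lambda)&=\sss_\mu(x^\ast)-2\len(w_0^\lambda)-\mm^\lambda_\mu
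 =\sss_\mu(w_0^\lambda x^{-1}w_0^\mu)-\aaa(w_0^\lambda)-\aaa(w_0w_0^\mu).
\end{align*}
The entries for $I^\mu$ and $\nabla^\mu$ follow by applying $\dd$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{regular}]
In view of Theorem~\ref{main} and \eqref{cosets}, it suffices to recover the formulas
$\ddd_0(x)=\len(x)$ and $\sss_0(x)=2\len(w_0)-\len(x)$ of \cite{Ma1}. By \eqref{KL}, the space
$\Ext^k_{\cO}(\Delta(x\cdot0),L(y\cdot0))$ is zero for $k>\len(x)-\len(y)$. If $y\le x$ in the Bruhat
order, then it is non-zero for $k=\len(x)-\len(y)$, since $P_{xw_0,yw_0}(0)=1$. Hence
$\ddd_0(x)=\len(x)$, and $\gl\Delta(z\cdot0)=\len(w_0)-\len(z)$.

By graded BGG reciprocity and \eqref{K2}, the same statement shows that $\Delta(z\cdot0)\langle j\rangle$
occurs in a standard flag of $P(w\cdot0)$ only if $j\le\len(w)-\len(z)$, and that it does occur for
$z=e$ and $j=\len(w)$. So $\sss_0(w_0w^{-1})=\gl P(w\cdot0)=\len(w_0)+\len(w)$, as required.
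\end{proof}

\section{Open questions}\label{sec6}

\begin{enumerate}[(I)]
\item Like \cite{CM}, we give no closed formula for $\sss_\lambda$ or $\ddd_\lambda$ in general.
Since $\cR^{-2}\nabla(\nu)\cong\DD_0\nabla(\nu')$, equation \eqref{pdformula} shows that
\[
\ddd_\lambda(x)=\pd_U\nabla(-x\cdot\lambda-2\rho)-\dim\fb.
\]
Can the right-hand side be computed by methods from commutative algebra?
\item Is there a direct proof that $\DD_\mu$ respects the Koszul grading? This would make
\eqref{K3} a consequence of \eqref{K1}.
\end{enumerate}

\end{document}
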